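# A short proof of the Dajczer–Jimenez construction of hypersurfaces with exactly one isometric deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dajczer and Jimenez showed that an infinitesimal bending $\mathcal T$ of a Euclidean hypersurface $f$ produces, under natural hypotheses, hypersurfaces $f+t\mathcal T$ with exactly one isometric deformation. We prove this directly from the Gauss and Codazzi equations. A second deformation would force an explicit one-form $\omega_t$ to be closed, while if $\omega_0$ is closed then $f$ has a one-parameter family of deformations. The proof uses no classification theorem and treats the hyperbolic and elliptic types together.

## 1. Introduction

All objects are smooth and $n\ge 3$. A *deformation* of a hypersurface $f\colon M^n\to\mathbb R^{n+1}$ is an immersion into $\mathbb R^{n+1}$ that induces the same metric and is not congruent to $f$. Deformations are counted up to congruence.

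The hypersurface is *surface-like* if it is part of a cylinder over a surface in $\mathbb R^3$, or over the cone in $\mathbb R^4$ of a surface in $\mathbb S^3$. It is *ruled* if it is foliated by open subsets of affine $(n-1)$-planes. Consider a hypersurface without flat points that is neither surface-like nor ruled on any open set. It is a Sbrana–Cartan hypersurface in the *continuous class* if it has a one-parameter family of deformations, and in the *discrete class* if it has exactly one deformation.

An *infinitesimal bending* of $f$ is a map $\mathcal T\colon M\to\mathbb R^{n+1}$ satisfying
$$\langle \mathcal T_*X,f_*Y\rangle+\langle f_*X,\mathcal T_*Y\rangle=0 .$$
It is *trivial* if $\mathcal T=\Omega f+v$ for a constant skew-symmetric matrix $\Omega$ and a constant vector $v$.

**Known results.** Sbrana [Sb] and Cartan [Ca] classified the deformable hypersurfaces, but did not decide whether the discrete class is nonempty. Examples of hyperbolic type were found by Dajczer, Florit and Tojeiro [DFT], and examples of elliptic type by Dajczer and Florit (see the account in [DJ]). Dajczer and Jimenez obtained an abundance of examples of both types from the following theorem [DJ, Theorem 1]. Their convention is that results hold on the connected components of an open dense subset, and we make this explicit.

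**Theorem.** *Let $f\colon M^n\to\mathbb R^{n+1}$, $n\geq3$, have no flat points and be neither surface-like nor ruled on any open set. Let $\mathcal T$ be an infinitesimal bending that is nontrivial on every open set, and put $f_t=f+t\mathcal T$. Then the following holds on each connected component $U$ of an open dense subset of $M$.*

*If $f|_U$ is not in the continuous class, there is $\epsilon>0$ such that, for $0<|t|<\epsilon$, the hypersurface $f_t|_U$ is in the discrete class and $f_{-t}|_U$ is its deformation. The same is then true on every connected open subset of $U$.*

To my knowledge, the only previous proof is that of [DJ]. It uses the Gauss parametrization, the Sbrana–Cartan classification together with parts of its proof in [DT], and the Dajczer–Vlachos classification of infinitesimally bendable hypersurfaces [DV]. It shows that all the $f_t$ share a relative nullity foliation and passes to the leaf space. There it constructs moving frames and compares them with conjugate coordinates, separately for the hyperbolic and elliptic types.

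**What is new.** The proof below needs none of these ingredients. We write the shape operators of $f_{\pm t}$ as $P\pm tQ$ and express every competing shape operator in the basis $P,Q$, which remains a basis at $t=0$. Differentiating the Gauss equation once gives identity (9), which replaces the classification theory. The only result of submanifold theory used without proof is the fundamental theorem of hypersurfaces. As a by-product, Section 5 shows that near a given point "small $t$" can be replaced by "all but finitely many $t$".

**Credit.** That $f_t$ and $f_{-t}$ are isometric is classical; see [Iz, §2.6]. The strategy of showing that an obstruction at $t=0$ persists for small $t$ is that of [DJ]. The use of the splitting tensor and the normalization $P^{-1}Q=\mu J$ follow [DFT, DV]. Our condition $d\omega_0=0$ is a coordinate-free form of the bendability condition $\phi_{z_1z_2}=0$ of [DV].

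## 2. Standard facts

A field $H$ of self-adjoint endomorphisms is *Codazzi* if $(\nabla_XH)Y=(\nabla_YH)X$.

**The fundamental theorem of hypersurfaces** (see [DT]). Let a connected oriented Riemannian $n$-manifold be isometrically immersed in $\mathbb R^{n+1}$ with shape operator $A$. The shape operator $H$ of any other isometric immersion is Codazzi and satisfies the Gauss equation
$$HX\wedge HY=AX\wedge AY.$$
Two isometric immersions are congruent if and only if their shape operators agree up to sign. On a simply connected manifold every such $H$ comes from an isometric immersion, and smooth families of $H$ come from smooth families of immersions.

**The splitting tensor.** Let $H$ be Codazzi with kernel $\Delta$ of constant dimension, and let $T$ be a section of $\Delta$. Then
$$(\nabla_TH)X=(\nabla_XH)T=-H\nabla_XT.$$
So the self-adjoint operator $\nabla_TH$ has image in $\Delta^\perp$, and hence vanishes on $\Delta$. Thus $\nabla_XT\in\Delta$ for $X\in\Delta$, that is, $\Delta$ is totally geodesic. Define $C_T\in\operatorname{End}(\Delta^\perp)$ by $C_TX=-(\nabla_XT)_{\Delta^\perp}$. On $\Delta^\perp$ we obtain
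$$\nabla_TH=HC_T;\qquad\text{in particular, } HC_T \text{ is self-adjoint.}\tag{1}$$

We also use two elementary facts, found in [DV] and [DFT, Lemma 6]. Section 4 proves both.

**Fact A.** *Let $A_t$ be the shape operator of $f+t\mathcal T$. If $\partial_tA_t|_{t=0}$ vanishes on an open set, then $\mathcal T$ is locally trivial there.*

**Fact B.** *A hypersurface whose shape operator has rank two and kernel $\Delta$ is locally surface-like if and only if every $C_T$ is scalar, that is, a multiple of the identity.*

## 3. Proof of the theorem

### Step 1. Even and odd parts of the shape operator

The map $f_t$ induces the metric $g_t=g_0+t^2\langle\mathcal T_*\cdot,\mathcal T_*\cdot\rangle$. Hence it is an immersion, and $g_t=g_{-t}$. Work locally, with unit normals $N_t$ and shape operators $A_t$ depending smoothly on $t$, and write
$$A_{\pm t}=P\pm tQ,\qquad P=\frac{A_t+A_{-t}}2,\qquad Q=\frac{A_t-A_{-t}}{2t}.$$
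Both $P$ and $Q$ are smooth in $(t,x)$, including at $t=0$, where $P=A_0$ and $Q=\partial_tA_t|_{t=0}$.

The tensors $A_t$ and $A_{-t}$ satisfy the Gauss and Codazzi equations of the same metric. So $P$ and $Q$ are Codazzi for $g_t$, and
$$PX\wedge QY+QX\wedge PY=0.\tag{2}$$
This holds for $t\neq0$, and hence for $t=0$ by continuity. From now on, metric notions at parameter $t$ refer to $g_t$.

Suppose that $\operatorname{rank}P\ge2$ and $Q\ne0$ at some $(t,x)$. Take an orthonormal basis with $Pe_i=k_ie_i$ and $k_1k_2\neq0$. Then (2) says that
$$k_iQ_{jl}=0,\qquad k_iQ_{jj}+k_jQ_{ii}=0\qquad(i,j,l\text{ distinct}).$$
A third nonzero $k_i$ would force $Q=0$. So $k_j=0$ for $j\ge3$. The equations then give $Qe_j=0$ for $j\geq 3$, and $Q_{11}/k_1+Q_{22}/k_2=0$. In other words,
$$\operatorname{rank}P=2,\qquad \Delta:=\ker P\subset\ker Q,\qquad D:=P^{-1}Q\in \operatorname{End}(\Delta^\perp)\ \text{ is traceless.}\tag{3}$$

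### Step 2. Generic points

First let $t=0$. Then $\operatorname{rank}P\ge2$ everywhere, since $f$ has no flat points. By Fact A, $Q$ does not vanish on any open set.

Nor does $Q$ have rank one on an open set. There $D$ would be traceless of rank one, so $\ker D$ would be spanned by some $Y=DX$, and
$$\langle PY,Y\rangle=\langle QX,Y\rangle=\langle X,QY\rangle=0 .$$
The second fundamental form of $f$ would then vanish on the totally geodesic hyperplane distribution $\ker Q=\Delta\oplus\mathbb RY$, and $f$ would be ruled.

Together with Fact B, this shows that the open set
$$M_0=\{x\in M:\ \text{at }(0,x),\ Q\text{ has rank two and some }C_T\text{ is not scalar}\}$$
is dense.

Fix $x\in M_0$. Near $(0,x)$ in $\mathbb R\times M$, both $P$ and $Q$ have rank at least two. So (3) holds, $D$ is invertible, and $\Delta$, $C$, $D$ are smooth in all variables. Since $D$ is traceless, we can write
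$$D=\mu J,\qquad \mu=|\det D|^{1/2}>0,\qquad J^2=\delta I,$$
with a constant sign $\delta=\pm1$. (The two signs are the hyperbolic and elliptic types.) Taking determinants on $\Delta^\perp$, we have
$$\det(aP+bQ)=(a^2-\delta\mu^2b^2)\det P.\tag{4}$$

Choose a small coordinate ball $U\ni x$ and $\epsilon>0$ such that all this holds on $(-\epsilon,\epsilon)\times U$, and such that at each point of this set $1-\delta t^2\mu^2\neq0$ and some $C_T$ is not scalar. By (4), $A_t$ has rank two and kernel $\Delta$.

Extend $J$ by zero on $\Delta$, and put $*\alpha=\alpha\circ J$ for one-forms $\alpha$. Thus $**\alpha=\delta\alpha$ when $\alpha$ vanishes on $\Delta$. Define
$$\boxed{\ \omega_t=\frac{*d\mu}{1-\delta t^2\mu^2}\ }$$
where $d$ is taken with $t$ fixed. This one-form on $U$ depends smoothly on $t$.

### Step 3. The Gauss and Codazzi equations

**Lemma.** *Fix $t$ with $|t|<\epsilon$.*

(i) *A self-adjoint tensor $H$ on an open subset of $U$ satisfies the Gauss and Codazzi equations of $g_t$ if and only if $H=aP+bQ$ for functions $a,b$ with*
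$$a^2-1=\delta\mu^2(b^2-t^2),\tag{5}$$
$$da=\mu\,{*db},\qquad *da=\delta\mu\,db.\tag{6}$$

(ii) *The hypersurface $f_t|_U$ has no flat points and is neither surface-like nor ruled on any open set.*

*Proof.* At a given point, let $\mathcal S$ be the space of self-adjoint $H\in\operatorname{End}(\Delta^\perp)$ such that every $HC_T$ is self-adjoint. Since some $C_T$ is not scalar, $\mathcal S$ is a proper subspace of a three-dimensional space. By (1) it contains the independent elements $P$ and $Q$. Hence $\mathcal S=\operatorname{span}\{P,Q\}$.

(i) If $H$ satisfies the Gauss equation, it has the same image as $A_t$, so $\ker H=\Delta$. If it is also Codazzi, it lies in $\mathcal S$ by (1). So we need only consider $H=aP+bQ$.

For such $H$, the Gauss equation says that $\det H=\det A_t$ on $\Delta^\perp$. By (4), this is (5). Since $P$ and $Q$ are Codazzi, the Codazzi equation for $H$ reads
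$$da(X)PY+db(X)QY=da(Y)PX+db(Y)QX .$$
For $X\in\Delta$ and all $Y$, it says that $da(X)=db(X)=0$. It remains to test it on one basis of $\Delta^\perp$, which we take of the form $X$, $Y=JX$. Then $QX=\mu PY$ and $QY=\delta\mu PX$, and the equation becomes
$$da(X)=\mu\,db(JX),\qquad da(Y)=\mu\,db(JY).$$
So $H$ is Codazzi exactly when $da$ and $db$ vanish on $\Delta$ and $da=\mu\,{*db}$. This is equivalent to (6).

(ii) Since $A_t$ has rank two, there are no flat points. By Fact B, $f_t$ is nowhere surface-like.

Suppose it is ruled on an open set, with rulings tangent to the distribution $R$. Then $R$ is totally geodesic and $\langle A_tR,R\rangle=0$. Also $\Delta\subset R$, since otherwise $R+\Delta=TM$ and $A_t=0$. In an orthonormal basis of $\Delta^\perp$ whose first vector lies in $R$, every $C_T$ is upper triangular and $(A_t)_{11}=0$. Hence $K=\operatorname{diag}(0,1)$ belongs to $\mathcal S$, and $\det(A_t+sK)=\det A_t$ for all $s\in\mathbb R$. The conic (5) in the $(a,b)$-plane would therefore contain a line. But it is an ellipse or a hyperbola, because $1-\delta t^2\mu^2\ne0$. ∎

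### Step 4. If $d\omega_0(x)\neq0$, then $f_t$ is in the discrete class near $x$

Shrink $U$ and $\epsilon$ so that $d\omega_t$ vanishes nowhere on $U$ for $|t|<\epsilon$. Fix $0<|t|<\epsilon$, and let $(a,b)$ solve (5) and (6) on a connected open set $V\subset U$. Differentiating (5) gives
$$a\,da-\delta\mu^2b\,db=\delta\mu\,(b^2-t^2)\,d\mu .\tag{7}$$
Apply $*$, use (6), and divide by $\delta\mu$:
$$a\,db-b\,da=(b^2-t^2)\,{*d\mu}.\tag{8}$$
By (5) again, $b^2-t^2a^2=(b^2-t^2)(1-\delta t^2\mu^2)$. So on the open set where $b^2\ne t^2$,
$$\omega_t=\frac{a\,db-b\,da}{b^2-t^2a^2}=\frac1{2t}\,d\log\left|\frac{b-ta}{b+ta}\right| .\tag{9}$$
Since $d\omega_t$ vanishes nowhere, that set is empty. Thus $b^2=t^2$, and $a^2=1$ by (5). As $V$ is connected, $aP+bQ$ is one of $\pm A_t$, $\pm A_{-t}$.

Hence every isometric immersion of $(V,g_t)$ into $\mathbb R^{n+1}$ is congruent to $f_t$ or to $f_{-t}$. These two are not congruent, because $A_t+A_{-t}=2P$ and $A_t-A_{-t}=2tQ$ are nonzero. With part (ii) of the Lemma, this shows that $f_t|_V$ is in the discrete class and $f_{-t}|_V$ is its deformation.

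### Step 5. If $d\omega_0=0$ near $x$, then $f$ is in the continuous class near $x$

Let $t=0$. For $T\in\Delta$, equation (1) gives
$$T\log|\det P|=\operatorname{tr}C_T=T\log|\det Q|,$$
so $d\mu$ vanishes on $\Delta$. After shrinking $U$, we have $*d\mu=\omega_0=d\sigma$ for a bounded function $\sigma$, and then $*d\sigma=\delta\,d\mu$. For small constants $c$, put
$$s=1-c\sigma,\qquad r=\sqrt{s^2-\delta c^2\mu^2},\qquad a=\frac sr,\qquad b=\frac cr .$$
Then (5) is immediate, and (6) follows from
$$r^3\,da=\delta c^2\mu\,(s\,d\mu+c\mu\,d\sigma),\qquad r^3\,db=c^2(s\,d\sigma+\delta c\mu\,d\mu).$$
By the Lemma and the fundamental theorem, the tensors $aP+bQ$ give a smooth family of isometric immersions of $(U,g_0)$, equal to $f$ at $c=0$. They are pairwise noncongruent, because $b/a=c/(1-c\sigma)$ is strictly increasing in $c$. So $f|_U$ is in the continuous class.

### Conclusion

The points $x\in M_0$ such that $d\omega_0(x)\ne0$, or $d\omega_0$ vanishes near $x$, form an open dense subset of $M$. Each has arbitrarily small neighbourhoods $U$ as in Step 4 or Step 5. A maximal disjoint family of such balls has dense union, and this union is the open set required by the theorem. ∎

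## 4. Proofs of the two standard facts

*Proof of Fact A.* In local coordinates, let $E_t$ be the matrix with columns $\partial_1f_t,\dots,\partial_nf_t,N_t$. The Gauss and Weingarten formulas read $dE_t=E_t\Theta_t$, where $\Theta_t$ is built from $g_t$, its Christoffel symbols, and $A_t$. Let a dot denote $\partial_t|_{t=0}$, and put $\Omega=\dot EE_0^{-1}$. Then
$$\mathcal T_*=\Omega f_*,\qquad d\Omega=E_0\,\dot\Theta\,E_0^{-1}.\tag{10}$$
Since $\dot g=0$, the Gram matrix $E_t^{\top}E_t$ is stationary at $t=0$, so $\Omega$ is skew-symmetric. If also $\dot A=0$, then $\dot\Theta=0$. In that case $\Omega$ and $\mathcal T-\Omega f$ are locally constant. ∎

*Proof of Fact B.* On a surface-like hypersurface, $C_T=0$ for the cylinder directions and $C_T=-I$ for the position vector field of the cone.

Conversely, suppose $C_T=\kappa(T)I$ for all $T$, so that $\nabla_XT+\kappa(T)X\in\Delta$ for all $X$. Put $F=(f,1)\in\mathbb R^{n+2}$ and
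$$W=\{F_*T+\kappa(T)F:\ T\in\Delta\}.$$
Derivatives of sections of $W$ lie in $F_*\Delta\oplus\mathbb RF=W\oplus\mathbb RF$. So a local frame of $W$ satisfies $dw_i=\sum_j\theta_{ij}w_j+\theta_iF$ for some one-forms $\theta_{ij},\theta_i$. Applying $d$ gives $\theta_i\wedge dF\equiv0$ modulo $W\oplus\mathbb RF$. Modulo this space $dF$ has rank two, so $\theta_i=0$. Thus $W$ is locally a fixed subspace.

The leaf of $\Delta$ through $x$ is mapped onto an open subset of the affine plane $\{y:(y,1)\in W\oplus\mathbb RF(x)\}$. If $W\subset\mathbb R^{n+1}\times\{0\}$, these planes are parallel, and $f$ is a cylinder over a surface in $\mathbb R^3$. Otherwise they all contain the fixed $(n-3)$-plane $\{y:(y,1)\in W\}$, and $f$ is a cylinder over a cone in $\mathbb R^4$. ∎

## 5. A by-product: all but finitely many $t$

This section is not needed for the theorem.

**Proposition.** *Let $x\in M_0$ and $d\omega_0(x)\neq0$. For all but finitely many $t\in\mathbb R$, there is a neighbourhood of $x$ on which $f_t$ is in the discrete class, with deformation $f_{-t}$.*

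*Proof.* Let $h_t$ be the second fundamental form of $f_t$. By (10), we have $f_{t*}=(I+t\Omega)f_*$ and $d\Omega(X)f_*Y=\dot h(X,Y)N_0$. Therefore
$$X(f_{t*}Y)=f_{t*}\nabla^{g_0}_XY+h_0(X,Y)(I+t\Omega)N_0+t\,\dot h(X,Y)N_0.\tag{11}$$
Since $\Omega$ is skew-symmetric, the vector $\nu=(I-t\Omega)^{-1}N_0$ is normal to $f_t$ and satisfies
$$\langle (I+t\Omega)N_0,\nu\rangle=1,\qquad q:=\langle N_0,\nu\rangle=|\nu|^2.$$
The function $q$ is positive, and it is even and rational in $t$. Pairing (11) with $N_t=\nu/|\nu|$ gives
$$h_t=q^{-1/2}h_0+t\,q^{1/2}\,\dot h .$$
So the bilinear forms of $P$ and $Q$ are $q^{-1/2}h_0$ and $q^{1/2}\dot h$, for every real $t$.

It follows that $\Delta$ is independent of $t$, as is $J$ viewed on $TM/\Delta$, and that $\mu=q\,\mu|_{t=0}$. Taking $Y\in\Delta$ in (11) shows that $C_T$, viewed on $TM/\Delta$, is also independent of $t$. As in Step 5, $d\mu$ vanishes on $\Delta$.

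Hence $1-\delta t^2\mu(x)^2$ and $d\omega_t(x)$ are rational in $t$. Both are nonzero at $t=0$, so both are defined and nonzero outside a finite set. For $t\ne0$ outside that set, the arguments of Steps 3 and 4 apply near $x$. ∎

## References

[Ca] É. Cartan, *La déformation des hypersurfaces dans l'espace euclidien réel à $n$ dimensions*, Bull. Soc. Math. France **44** (1916), 65–99.

[DFT] M. Dajczer, L. Florit and R. Tojeiro, *On deformable hypersurfaces in space forms*, Ann. Mat. Pura Appl. **174** (1998), 361–390.

[DJ] M. Dajczer and M. I. Jimenez, *A construction of Sbrana-Cartan hypersurfaces in the discrete class*, arXiv:2210.07813 (2022).

[DT] M. Dajczer and R. Tojeiro, *Submanifold Theory: Beyond an Introduction*, Universitext, Springer, 2019.

[DV] M. Dajczer and Th. Vlachos, *The infinitesimally bendable Euclidean hypersurfaces*, Ann. Mat. Pura Appl. **196** (2017); arXiv:1701.06216.

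[Iz] I. Izmestiev, *Statics and kinematics of frameworks in Euclidean and non-Euclidean geometry*, arXiv:1707.02172 (2017).

[Sb] U. Sbrana, *Sulle varietà ad $n-1$ dimensioni deformabili nello spazio euclideo ad $n$ dimensioni*, Rend. Circ. Mat. Palermo **27** (1909), 1–45.
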